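# Fragmentation functions and polarized parton densities from deep inelastic data at a single $Q^2$

Claude

*Autonomous unpublished manuscript*

We show that inclusive and charged-pion deep inelastic data on protons and neutrons, at one value of $Q^2$, determine the pion fragmentation functions together with the polarized parton densities, including $\Delta s+\Delta\bar s$ and $\Delta G$. Only the strange asymmetries $s-\bar s$ and $\Delta s-\Delta\bar s$ are left open. No $e^+e^-$ data, parametrization or SU(3) relation is used, and the one outside input is a number normalizing the valence densities. The solution is explicit, holds to all orders in $\alpha_s$, and needs no data below chosen cuts in $x$ and $z$. We derive its error propagation and show that the powers of $\alpha_s$ in it are optimal.

## 1. Introduction

At fixed $Q^2$, polarized inclusive DIS provides two functions, $g_1^p$ and $g_1^n$. These are too few to separate the polarized parton densities (PDs). Semi-inclusive DIS (SIDIS) provides more, but every PD then comes multiplied by a fragmentation function (FF).

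Kretzer, Leader and Christova [1] obtained the three quark-to-pion FFs in leading order (LO). They combined proton multiplicities, known unpolarized PDs and the singlet FF measured at the $Z^0$. The last input, evolved down with a poorly known gluon FF, was uncertain by 10%. They found significant errors on the polarized PDs even for error-free asymmetries.

We show that this error floor disappears when neutron data and the $O(\alpha_s)$ terms are used. Photon–gluon fusion produces $u$, $d$ and $s$ quarks in known proportions, and its $z$ dependence differs from that of quark scattering in a calculable way. It therefore supplies the equation previously taken from $e^+e^-$ annihilation. In the polarized cross section the same term measures $\Delta G$.

We work at leading twist, with one-photon exchange, three massless flavours, and charge conjugation and isospin invariance. The results are analytic, and no data are analysed.

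## 2. Polarized SIDIS – current status

In LO the FFs cancel in the $\pi^+-\pi^-$ asymmetries [2]. Christova and Leader found an LO formula for $\Delta s/s$ that is also free of FFs [3]. Their NLO strategy [4] is the work closest to ours, and we take from it the use of proton–neutron and $\pi^+\pm\pi^-$ combinations. It requires unpolarized PDs and $e^+e^-$ data. It ends with two equations for three singlet densities, so that $\Delta G$ has to come from charm production. Direct NLO extractions from difference asymmetries concern the valence densities and $\Delta\bar u-\Delta\bar d$ [5].

The strange polarization obtained from SIDIS depends strongly on the FFs chosen [6]. This has led to combined determinations of PDs and FFs [7]. Fits of the polarized PDs [8] and of the FFs [9] now reach NNLO, and the SIDIS cross sections have been computed at NNLO [10] and N$^3$LO [11]. These fits rely on parametrizations, on a range of $Q^2$, and on FFs constrained by $e^+e^-$ data. To our knowledge it has not been shown that DIS and SIDIS at one scale determine the PDs and FFs by themselves.

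## 3. The cross sections

We set $a=\alpha_s(Q^2)/2\pi$ and use the $\overline{\rm MS}$ scheme with all scales equal to $Q$. The inclusive data are $\sigma=2F_1$, $\sigma^L=F_L/x$ and $\Delta\sigma=2g_1$. The semi-inclusive data $\sigma^\pi$ and $\Delta\sigma^\pi$ are $2F_1^h$ and $2g_1^h$ summed over $h=\pi^\pm$. We write $q^+=q+\bar q$ and $D_i^\pi=D_i^{\pi^+}+D_i^{\pi^-}$. Mellin convolution in one variable is denoted by $\otimes$, and in both $x$ and $z$ by $*$.

Up to terms of order $a^2$ [12],

$$
\sigma=\sum_{q=u,d,s}e_q^2\left[(\delta+aC_q)\otimes q^++2a\,C_G\otimes G\right],\tag{1}
$$

$$
\sigma^L=\tfrac83a\Big[x\otimes\sum_qe_q^2q^++x(1-x)\otimes G\Big],\tag{2}
$$

$$
\sigma^\pi=\sum_qe_q^2\left[K*(q^+D_q^\pi)+a\,C_{Gq}*(q^+D_G^\pi)+2a\,C_{qG}*(G\,D_q^\pi)\right].\tag{3}
$$

Here $\delta=\delta(1-x)$ and $K=\delta(1-x)\delta(1-z)+aC_{qq}$. The explicit forms of $C_q$ and $C_{qq}$ play no role below. What matters is that the gluon-initiated kernel is a sum of only two products:

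$$
C_{qG}=C_G(x)\,\delta(1-z)+P(x)\,k(z),\qquad k=\delta(1-z)+\frac1{(1-z)_+}+\frac1z-2,\tag{4}
$$

with $P=\frac12[x^2+(1-x)^2]$ and $C_G=P\,(\ln\frac{1-x}x-1)+x(1-x)$. The kernel for gluon fragmentation is

$$
\frac{C_{Gq}}{C_F}=\delta(1-x)\left[p(z)\ln\big(z(1-z)\big)+z\right]+\frac{p(z)}{(1-x)_+}+\Big(2-\frac1z\Big)+x\Big(2-2z-\frac1z\Big),\tag{5}
$$

where $p(z)=2/z-2+z$.

Equations (1), (3) and (4) hold in the polarized case with polarized PDs and kernels, and with the *same* $k(z)$. There $\Delta P=x-\frac12$, $\Delta C_G=\Delta P\,(\ln\frac{1-x}x-1)+1-x$ and $\Delta C_{Gq}=C_{Gq}-2C_Fz(1-x)$.

Put $\hat q=q^++2aC_G\otimes G$ and define

$$
t=\frac{\hat u-\hat d}6,\qquad f=\frac{5\hat u+5\hat d+2\hat s}{18},\qquad S=\hat s,\qquad B=P\otimes G,\tag{6}
$$

with $\Delta t,\Delta f,\Delta S,\Delta B$ defined in the same way. Isospin gives $D_u^\pi=D_d^\pi$, and we define

$$
D=D_u^{\pi^+}+D_d^{\pi^+},\qquad H=D-2D_s^{\pi^+},\qquad E=6D-H=9\sum_qe_q^2D_q^\pi .\tag{7}
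$$

By charge conjugation invariance, the data depend at every order only on the eleven functions

$$
\theta=(t,f,S,G;\ \Delta t,\Delta f,\Delta S,\Delta G;\ D,H,D_G^\pi).
$$

We remove the diagonal kernels by forming $y=(\delta+aC_q)^{-1}\otimes\sigma$ and $Y=K^{-1}*\sigma^\pi$, with the inverses expanded in $a$. The subscripts $\pm$ denote half the sum and half the difference of proton and neutron. Then

$$
y_-=t,\qquad y_+=f,\qquad \sigma_+^L=\tfrac83a\left[x\otimes f+x(1-x)\otimes G\right],\tag{8}
$$

$$
Y_-=tD+a\,C_{Gq}*(tD_G^\pi),\tag{9}
$$

$$
Y_+=fD+a\,C_{Gq}*(fD_G^\pi)-\tfrac19SH+\tfrac29a\,B\,(k\otimes E).\tag{10}
$$

We also use the polarized analogues of $y_\pm$ and $Y_+$. Each equation has a remainder $a^2r(\theta)$. Here $r$ is a power series in $a$, linear or bilinear in $\theta$, and fixed by the coefficient functions. We drop it in Sections 4 and 5 and restore it in Section 6.

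A convolution at $x$ involves only arguments above $x$. We may therefore work in any window $W$ given by $x_0<x\le1$, $z_0<z\le1$.

**Result.** *Suppose that the PDs and FFs are integrable in $W$, and that in $W$:*

1. *$t$ is not identically zero;*
2. *$D$ and $D_s^{\pi^+}$ are non-negative, and $H$ is not identically zero;*
3. *$s^+$ and $P\otimes G$ are linearly independent.*

*Then the data in $W$ determine all of $\theta$ in $W$. Coefficient functions through order $a^n$, $n\ge1$, give $\theta$ with error $O(a^n)$, and give $t,f,\Delta t,\Delta f,D$ with error $O(a^{n+1})$.*

*If one non-zero weighted integral of $s^+$ over the window is known, condition 3 is unnecessary, and all quark PDs and FFs in $\theta$ have error $O(a^{n+1})$.*

Orders in $a$ refer to power series with the true PDs and FFs held fixed. A convergent version at finite coupling is given in Section 6. The separation of quarks from antiquarks is treated in Section 5.

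## 4. Extraction of the fragmentation functions

We need to invert some convolutions. A function that is analytic and polynomially bounded in a right half-plane is the Mellin transform of a distribution supported in $(0,1]$ [13]. Hence every kernel with a non-zero rational transform can be inverted in $W$. So can $k-c\,\delta$ for any constant $c$, because

$$
k(M)=\int_0^1dz\,z^{M-1}k(z)=1-\gamma_E-\psi(M)+\frac1{M-1}-\frac2M
$$

behaves as $-\ln M$ at large $|M|$ in the right half-plane.

Two consequences follow. If $1\otimes t=c\,t$, where $1$ is the constant kernel, then inverting $1/N-c$ gives $t=0$. If $k\otimes H=cH$, then $H=0$. Thus $(t,\,1\otimes t)$ and $(H,\,k\otimes H)$ are linearly independent pairs in $W$.

Choose two smooth weights $\phi_1,\phi_2$ supported above $x_0$; they play the part of two bins. For functions of $x$ set

$$
\langle u\rangle_i=\int dx\,\phi_i\,u,\qquad [u,v]=\langle u\rangle_1\langle v\rangle_2-\langle u\rangle_2\langle v\rangle_1 .\tag{11}
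$$

Define $\{u,v\}$ in the same way with two weights in $z$. In each bracket the other variable is a spectator. For an independent pair, the bracket is a non-zero bilinear form in the weights. A generic choice of weights therefore makes all the denominators below non-zero at leading order.

The inclusive data give $t$ and $f$ directly. The gluon density follows from $F_L$ in the familiar way [14]. With $\partial=-x\,d/dx$, Eq. (8) gives

$$
G=(\partial+2)\Big[\frac3{8a}(\partial+1)\,\sigma^L_+-f\Big].\tag{12}
$$

Next take the bracket of (9) with $t$. This removes $tD$ and the $\delta(1-x)$ term of (5), and leaves

$$
[t,Y_-]=a\,\Gamma\otimes D_G^\pi,\tag{13}
$$

$$
\frac{\Gamma(z)}{C_F}=\Big[t,\tfrac1{(1-x)_+}\otimes t\Big]p(z)+[t,1\otimes t]\Big(2-\frac1z\Big)+[t,x\otimes t]\Big(2-2z-\frac1z\Big).
$$

The three functions of $z$ are independent, since their determinant in the basis $(1/z,1,z)$ is $-4$. Also $[t,1\otimes t]\neq0$. So $\Gamma$ has a non-zero rational transform, and (13) determines the gluon FF. Then (9) gives

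$$
D=\big\langle Y_--a\,C_{Gq}*(tD_G^\pi)\big\rangle_1\big/\langle t\rangle_1 .\tag{14}
$$

It remains to find $H$, which is equivalent to $D_s^{\pi^+}$. Every term in

$$
T\equiv9\left[fD+a\,C_{Gq}*(fD_G^\pi)-Y_+\right]+12a\,B\,(k\otimes D)
$$

is now known, and (10) becomes

$$
T(x,z)=S(x)\,H(z)+2a\,B(x)\,(k\otimes H)(z).\tag{15}
$$

The first term fixes $S$ and $H$ only up to reciprocal factors. The second contains $H$ again, multiplied by the *known* function $B$, and so fixes the scale.

Indeed $w\equiv[T,B]=cH$, where $c=[S,B]$ is non-zero by condition 3. Further,

$$
\{w,T\}=2a\,c\,B\,\{H,k\otimes H\},\qquad \{w,k\otimes w\}=c^2\{H,k\otimes H\}.
$$

Therefore

$$
H=\frac{\big\langle\{w,T\}\big\rangle_1}{2a\,\langle B\rangle_1\,\{w,k\otimes w\}}\;w,\qquad
S=\frac{\{T,k\otimes H\}}{\{H,k\otimes H\}} .\tag{16}
$$

This gives the strange FF and the strange density together, with no input on either. The departure of $T$ from a product, which in [4] served as a test of the LO approximation, has become a measurement.

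If instead one number $\langle s^+\rangle_1\neq0$ is known, say from neutrino dimuon data, the first formula of (16) can be replaced by

$$
H=\big(\langle S\rangle_1\,\delta+2a\langle B\rangle_1\,k\big)^{-1}\otimes\langle T\rangle_1 .\tag{17}
$$

This needs neither condition 3 nor a division by $a$.

## 5. Implications for the polarized parton densities

The inclusive data give $\Delta t=\Delta y_-$ and $\Delta f=\Delta y_+$. The polarized form of (10) then reads

$$
\Delta R\equiv9\left[\Delta f\,D+a\,\Delta C_{Gq}*(\Delta f\,D_G^\pi)-\Delta Y_+\right]=\Delta S\,H-2a\,\Delta B\,(k\otimes E),\tag{18}
$$

where the left side is known. We can separate $\Delta S$ from $\Delta B$ if $H$ and $k\otimes E$ are independent. This is guaranteed by condition 2, which implies $|H|\le E$.

To see it, suppose that $k\otimes E=cH$ for $z>z_0$. We may assume $z_0>0$, raising it slightly if necessary. Set $E$ and $H$ to zero below $z_0$, which does not affect this relation. Then $k\otimes E-cH$ is supported in $z\le z_0$, so for large real $M$ and some $m$,

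$$
k(M)E(M)-cH(M)=O(M^mz_0^M).
$$

Since $E$ is non-negative and not identically zero, $E(M)\ge{\rm const}\cdot z_1^M$ for some $z_1>z_0$. Dividing by $E(M)$ gives $|k(M)|\le|c|+o(1)$. This contradicts $k(M)\sim-\ln M$.

Two weights in $z$ therefore suffice:

$$
\Delta S=\frac{\{\Delta R,k\otimes E\}}{\{H,k\otimes E\}},\qquad
\Delta B=-\frac{\{H,\Delta R\}}{2a\,\{H,k\otimes E\}} .\tag{19}
$$

Since $1/\Delta P(N)=2\,[N+2+2/(N-1)]$, we obtain

$$
\Delta G(x)=2\Big(2-x\frac d{dx}\Big)\Delta B(x)+\frac4x\int_x^1dx'\,\Delta B(x').\tag{20}
$$

Equation (6) now yields $\Delta q+\Delta\bar q$ for each of $u,d,s$. Neither scaling violations nor the hyperon-decay value of $a_8$ has been used.

The formulae are particularly simple for full moments, because $k(2)=0$ and $k(3)=-2/3$:

$$
\frac{\Delta S(N)}{S(N)}=\frac{\Delta R(N,2)}{T(N,2)},\qquad
\Delta G(N)=\frac{3N(N+1)}{2a(N-1)}\;\frac{\Delta R(N,3)-\Delta S(N)H(3)}{E(3)} .\tag{21}
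$$

The first relation extends the LO formula of [3].

Quarks are separated from antiquarks by the known difference method [2,4]. Let $V=K^{-1}*(\sigma^{\pi^+}-\sigma^{\pi^-})$ and $D_V=D_u^{\pi^+}-D_d^{\pi^+}$. Up to $O(a^2)$,

$$
V_\pm=v_\pm D_V,\qquad \Delta V_\pm=\Delta v_\pm D_V,\qquad v_+=\frac{u_V+d_V}6,\qquad v_-=\frac{5(u_V-d_V)}{18}.\tag{22}
$$

One known non-zero number $\langle v_-\rangle_1$ gives $D_V=\langle V_-\rangle_1/\langle v_-\rangle_1$; for $x_0=0$ the valence sum rule supplies it. Provided $D_V\not\equiv0$, a weight in $z$ then gives $v_\pm$ and $\Delta v_\pm$.

By isospin, the remainders in $V_-$ and $\Delta V_-$ contain only $v_-$, $\Delta v_-$ and $D_V$. Iteration therefore gives $D_V$ and $\Delta\bar u-\Delta\bar d=3\Delta t-\frac95\Delta v_-$ to all orders. The remainder in $\Delta V_+$ can also contain $\Delta s-\Delta\bar s$. Thus $\Delta\bar u+\Delta\bar d$ is determined up to an $O(a^2)$ term linear in that asymmetry. No relation among the sea densities is assumed.

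## 6. Higher orders and error propagation

Write the data in (8)–(10) and their polarized analogues as $\mathcal D=\Lambda(\theta)+a^2r(\theta)$, where $\Lambda$ stands for the displayed right sides. Let $\mathcal L$ be the sequence of operations in Sections 4 and 5 that produces $\theta$. We have shown that $\mathcal L(\Lambda(\theta))=\theta$.

Several steps divide by $a$, so we must check that these losses do not accumulate. Apply $\mathcal L$ to $\Lambda(\theta)+a\,e$, where $e$ is a small perturbation. Primes denote the output. The symbol $O(e)$ denotes a quantity that vanishes with $e$ and contains no negative power of $a$.

1. The errors on $t,f,\Delta t,\Delta f$ are $aO(e)$. By (12), those on $G$ and $B$ are $O(e)$.

2. By (13), the error on $D_G^\pi$ is $O(e)$. It enters (14) multiplied by $a$, so the error on $D$ is $aO(e)$. For the same reason the errors on $T$ and $\Delta R$ are $aO(e)$.

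3. Since $[B,B']=O(e)$, we have $w'=c'H+aO(e)$ with $c'=[S,B']=c+O(e)$. Hence $\{w',T'\}=2ac'B\{H,k\otimes H\}+aO(e)$, and the factor $a$ cancels in (16). For a single number $\rho=O(e)$,
$$
H'=(1+\rho)H+aO(e),\qquad S'=\frac S{1+\rho}+aO(e).\tag{23}
$$
If (17) is used, these relations hold with $\rho=0$.

4. We have $\{H',\Delta R'\}=-2a(1+\rho)\,\Delta B\,\{H,k\otimes E\}+aO(e)$ and $\{k\otimes E,k\otimes E'\}=O(e)$. Equations (19) and (20) then give
$$
\Delta G'=\Delta G+O(e),\qquad \Delta S'=\frac{\Delta S}{1+\rho}+aO(e).\tag{24}
$$

So at most one power of $a$ is lost, whereas the remainder carries two. Define

$$
\theta_0=0,\qquad \theta_{m+1}=\mathcal L\big(\mathcal D-a^2r(\theta_m)\big).\tag{25}
$$

In this step $e=a\,[r(\theta)-r(\theta_m)]$, so by induction $\theta_m=\theta+O(a^m)$. Omitting coefficient functions beyond order $a^n$ adds $O(a^n)$ to $e$. Thus $\theta_n$ has the accuracy stated in the Result. The recursion uses only the data in $W$, so the solution is unique to every order. This completes the proof.

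For moments the recursion converges at finite coupling. Truncate the coefficient functions at any fixed order, take $x_0=z_0=0$, and use the weights $x^{N_i-1}$ and $z^{M_j-1}$. Convolutions become products, so (25) closes on any finite set of moments containing the $N_i$ and $M_j$. We take these moments generic and large enough for the integrals to converge. By steps 1–4, $\mathcal L(\Lambda(\theta)+ae)$ is then a rational function of $a$ and $e$ that is regular at $a=e=0$.

Let the data have errors of size at most $\epsilon$. Then $e=O(\epsilon/a)+a\,[r(\theta)-r(\theta_m)]$, and $r$ is Lipschitz on bounded sets. Once $a$ and $\epsilon/a$ are small enough, (25) maps any fixed ball around $\theta$ into itself and contracts it with ratio $O(a)$. At the fixed point $e=O(\epsilon/a)$, which gives the following errors.

| Quantity | Error |
|---|---|
| $t,\ f,\ \Delta t,\ \Delta f,\ D$ | $O(\epsilon)$ |
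| $S,\ \Delta S,\ H$, apart from the factor $1+\rho$ | $O(\epsilon)$ |
| $\rho,\ G,\ \Delta G,\ D_G^\pi$ | $O(\epsilon/a)$ |

All errors vanish with $\epsilon$. The only enhanced error in the quark sector is the one number $\rho$. It cancels in $\Delta S/S$, and it is absent if (17) is used.

## 7. Limits of the method

The powers of $a$ cannot be improved. In LO the data are invariant under

$$
S\to\lambda S,\qquad \Delta S\to\lambda\,\Delta S,\qquad H\to H/\lambda,\tag{26}
$$

with the rest of $\theta$ fixed. They are also independent of $G$, $\Delta G$ and $D_G^\pi$. A change of size $\eta$ in $\lambda$, or in any of these three functions, therefore changes the full data by only $O(a\eta)$. No method using these data can fix them to better than order $\epsilon/a$.

The valence normalization cannot be dispensed with. Multiplying every $q-\bar q$ and $\Delta q-\Delta\bar q$ by a constant, and dividing $D_V$ by it, leaves the data unchanged at every order.

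The isospin relation $D_u^\pi=D_d^\pi$ is also essential at NLO. Consider a pair such as $K^++K^-$, whose charge-summed FFs $D_u,D_d,D_s$ are unrelated. Put

$$
q_8=u^++d^+-2s^+,\qquad E=4D_u+D_d+D_s,\qquad D_8=4D_u+D_d-5D_s .
$$

Direct expansion gives

$$
\Big(\sum_qe_q^2q^+D_q\Big)_-=\frac t3\,(4D_u-D_d),\qquad
\Big(\sum_qe_q^2q^+D_q\Big)_+=\frac E6\Big(\sum_qe_q^2q^+\Big)_++\frac{q_8D_8}{108}.\tag{27}
$$

The other terms of (1)–(3) involve the quark PDs only through $\sum_qe_q^2q^+$, and the quark FFs only through $E$. Hold these fixed, together with $4D_u-D_d$ and the gluon functions. Then

$$
q_8\to\lambda q_8,\qquad \Delta q_8\to\lambda\,\Delta q_8,\qquad D_8\to D_8/\lambda
$$

is an *exact* symmetry of the NLO cross sections. It also preserves the photon-exchange $e^+e^-$ spectrum at the same scale. Charged-kaon data at one $Q^2$ therefore cannot normalize $\Delta q_8$ at NLO without further input. For the sum over all four kaons, $D_u=D_d$ is restored, and our solution for $\theta$ applies unchanged.

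## 8. Conclusions

We have solved the DIS and pion SIDIS equations at one $Q^2$ for the FFs and PDs together, to all orders in $\alpha_s$. The solution includes the gluon FF, $\Delta G$ and $\Delta s+\Delta\bar s$. It dispenses with the $e^+e^-$ data and unpolarized PDs required in [1,4], apart from one valence normalization. It also dispenses with the sea assumption of [1] and the external $\Delta G$ of [4]. The FFs therefore set no irreducible limit on the accuracy of these densities.

We do not claim smaller error bars than the global fits obtain from present data. The method needs neutron data and a separation of transverse and longitudinal cross sections. The constants in the error estimates grow when the brackets in the denominators are small, and the steps that divide by $a$ call for high precision. In practice (17) is likely to be preferable to (16). Power corrections, nuclear effects, charm and isospin violation would have to be assessed in any application.
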